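\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\title{Obstructions to Lipschitz transport and optimal eigenvalue growth on $\mathrm{CD}(1,\infty)$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
For every $d\geq2$ we show that hyperbolic space $\HH^d$, with a weight satisfying $\mathrm{CD}(1,\infty)$, is not a Lipschitz image of any Gaussian measure on any separable Banach space.

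We also prove that this space is extremal for the spectrum. The infimum of the $k^{th}$ eigenvalue over all $d$-dimensional $\mathrm{CD}(1,\infty)$ manifolds is $(1+o(1))\frac{(\log k)^2}{d-1}$ as $k\to\infty$, and $\HH^d$ attains this asymptotic. Up to universal constants, we determine the infimum for all $k$ and $d$. This strengthens the counterexamples of Dudarov and Mikulincer to two questions of E.~Milman, and identifies the spectral bound that holds in place of the conjectured one.
\end{abstract}

\section{Introduction and main results}
Let $\gamma^d$ denote the standard Gaussian measure on $\RR^d$. By Caffarelli's theorem \cite{Caf}, every probability measure $e^{-V}dx$ with $\nabla^2V\succeq \mathrm I_d$ is the image of $\gamma^d$ under a $1$-Lipschitz map. The hypothesis has a standard Riemannian form. A weighted manifold $(M,g,\mu=e^{-V}d\Vol_g)$ satisfies $\mathrm{CD}(\kappa,\infty)$ when
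$$\mathrm{Ric}_{g,\mu}:=\mathrm{Ric}_g+\nabla^2_gV\succeq\kappa g.$$
Rescaling reduces every $\kappa>0$ to $\kappa=1$. We write $\cM_d$ for the class of smooth, complete, connected, $d$-dimensional $\mathrm{CD}(1,\infty)$ manifolds without boundary, normalized by $\mu(M)=1$.

E.~Milman \cite[Conjectures 1* and 2*]{Mil} asked whether every $M\in\cM_d$ diffeomorphic to $\RR^d$ is a contraction of $\gamma^d$, and whether its eigenvalues dominate the Gaussian ones. Both answers are negative. Aryan \cite{Ary} ruled out contractions for $d\geq4$, and Dudarov and Mikulincer \cite{DM} found a surface which is not a Lipschitz image of $\gamma^2$. Their results lead to the following question:
\begin{center}
\emph{How far from Gaussian can a $d$-dimensional $\mathrm{CD}(1,\infty)$ manifold be?}
\end{center}

Our answer involves a single example. For $d\geq2$, let $\HH^d$ be hyperbolic space with sectional curvature $-\frac1{d-1}$. Let $r$ be the distance to a base point $o$, and set
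$$\mu_{\HH}\propto e^{-r^2}d\Vol_g.$$
Since $\mathrm{Ric}_g=-g$ and $\nabla^2r^2\succeq2g$, this space belongs to $\cM_d$, as noted by Wei and Wylie \cite{WW}. It is diffeomorphic to $\RR^d$. We first show that it cannot be reached from a Gaussian source of any dimension.

\begin{theorem}\label{thm:transport}
Let $d\geq 2$ and let $\gamma$ be a Gaussian measure on a separable Banach space $(E,\|\cdot\|)$. There is no Borel map $T:E\to\HH^d$ such that $T_\#\gamma=\mu_\HH$ and, for some $L,b<\infty$,
\begin{equation}\label{eq:coarse}
d_g(T(x),T(y))\leq L\|x-y\|+b\qquad\text{for all }x,y\in E.
\end{equation}
\end{theorem}
The theorem covers $\gamma^n$ for every $n$, as well as the Wiener measure with the uniform norm. Subdividing segments shows that uniformly continuous maps satisfy \eqref{eq:coarse}, so these are excluded too.

We turn to the spectrum. Let $\Delta_\mu=\Delta_g-\langle\nabla V,\nabla\,\cdot\,\rangle$, let $0=\lambda_1(M)<\lambda_2(M)\leq\dots$ be the eigenvalues of $-\Delta_\mu$, and put
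$$N_M(\lambda)=\#\{k:\lambda_k(M)\leq\lambda\},\qquad \lambda_k^*(d)=\inf_{M\in\cM_d}\lambda_k(M).$$
On $(\RR^d,\gamma^d)$ the eigenvalues grow like $k^{1/d}$, and on the surface of \cite{DM} they grow like $k^{1/2}(\log k)^{-1/4}$. Our main result gives the slowest possible growth, with its exact constant.

\begin{theorem}\label{thm:sharp}
Let $d\geq2$. There is a constant $C_d$ such that for every $M\in\cM_d$ and $\lambda\geq2$,
\begin{equation}\label{eq:sharp}
\log N_M(\lambda)\leq\sqrt{(d-1)\lambda}+C_d\lambda^{2/5}\log\lambda .
\end{equation}
On the other hand, for every $k\geq 1$,
\begin{equation}\label{eq:hyp}
\sqrt{\lambda_k(\HH^d)}\leq\frac{\log k}{\sqrt{d-1}}+10\sqrt{d-1}.
\end{equation}
Consequently, both $\lambda_k^*(d)$ and $\lambda_k(\HH^d)$ equal $(1+o(1))\frac{(\log k)^2}{d-1}$ as $k\to\infty$.
\end{theorem}
The bound \eqref{eq:sharp} requires no further assumption on the curvature, the potential, or the topology. At the cost of a universal factor, we can also treat all $k$ and $d$ at once.

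\begin{theorem}\label{thm:all}
For every $d\geq 2$, $M\in\cM_d$ and $t>0$,
\begin{equation}\label{eq:trace}
\sum_{k\geq1}e^{-t\lambda_k(M)}\leq\exp\left(\frac{d}{2(e^{t/2}-1)}\right).
\end{equation}
Moreover, for $k\geq2$ and a universal constant $C$,
$$\max\left(1,\frac\omega4\right)\leq\lambda_k^*(d)\leq C(1+\omega),\qquad\text{where }\omega=\frac{\log k}{\log(1+d/\log k)}.$$
If $k\leq e^{d/2}$, then $\lambda_k(M)\geq\frac15\lambda_k(\RR^d,\gamma^d)$.
\end{theorem}
Thus Milman's spectral comparison holds, up to a factor of $5$, for exponentially many eigenvalues. Beyond that range hyperbolic space replaces the Gaussian as the model.

\subsection{Ideas of the proof}
The ball of radius $R$ in $\HH^d$ contains about $e^{\sqrt{d-1}R}$ well separated points, while on this ball the potential has slope only $2R$. A test function placed at each point yields \eqref{eq:hyp}. Alternatively, we can concentrate $\mu_\HH$ near any one of the points by an exponential tilt with Lipschitz constant $O(R)$. A sample from the tilted measure then carries order $R$ bits about the point. We show that $h$-Lipschitz tilts of a Gaussian measure carry only $o(h)$ bits, which proves Theorem \ref{thm:transport}.

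The lower bounds on the eigenvalues must detect the dimension, which does not appear in the curvature condition. We recover it from the Fisher information matrix of the heat kernel, a $d\times d$ matrix bounded by $\frac1{2t}$. A short differential inequality then gives \eqref{eq:trace}, which misses the constant in Theorem \ref{thm:sharp} by a factor of $4d/(d-1)$.

To close this gap, let $f$ be the average of the squares of the first $N=N_M(\lambda)$ eigenfunctions. Its Fisher information is at most $4\lambda$, and its entropy at a small scale is at least about $\log N$. The heat flow moves $f$ with velocity $-v=-\nabla\log f$. We show that the small-scale entropy is lost at a rate $\langle\nabla v,\Theta\rangle$, where the matrix $\Theta$ has squared Hilbert--Schmidt norm at most about $d$, on average over scales. Moreover $\Theta$ nearly fixes $v$, and the direction of $v$ contributes little to the loss. This leaves $d-1$ directions. Bochner's formula bounds the total loss by $\frac12\sqrt{(d-1)4\lambda}$, up to lower order terms.

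\subsection{Related work}
The closest results are those of \cite{DM} and \cite{Ary}. The obstruction in \cite{DM} concerns two-dimensional sources, and the eigenvalues of that example are asymptotically larger than those of $\gamma^3$. Aryan's examples exclude contractions, and have the additional feature $\mathrm{Ric}_g\succeq0$, which ours lacks. For the spherical version of Milman's questions see \cite{Ary,LWX,AHZ}. Lower bounds on $\lambda_k$ under $\mathrm{CD}(\kappa,\infty)$ were obtained by Wang \cite{Wa00} and Milman \cite{Mil}, in terms of the concentration of the distance function. We know of no earlier bound of the order $(\log k)^2$ that depends only on the dimension.

Several of our tools come from elsewhere. The pointed Nash entropy and the bound on the Fisher matrix were developed for Ricci flows by Hein and Naber \cite{HN} and Bamler \cite{Bam}. The Fisher matrix and its evolution are studied further in \cite{CK,Ge}. Lemma \ref{lem:nash}(iii) follows from the local hypercontractivity of Bakry, Bolley and Gentil \cite{BBG}. Lemma \ref{lem:gauss} is in the spirit of Eldan's work on gradient complexity \cite{Eld}. The interpolation in Lemma \ref{lem:comm} is modeled on the commutator estimate of Ambrosio and Trevisan \cite{AT}, and its conclusion resembles Ruelle's entropy inequality \cite{Rue}.

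We leave two questions open. Theorem \ref{thm:transport} does not cover maps that are Lipschitz only along the Cameron--Martin space. Also, we do not know the optimal second order term in \eqref{eq:sharp}.

\section{Preliminaries}
Fix $M\in\cM_d$, and let $r$ be the distance to a point $o\in M$. Let $P_t=e^{t\Delta_\mu}$, and let $p_t(x,y)$ be its kernel with respect to $\mu$. For a probability density $f$ write
$$\Ent(f)=\int f\log f\,d\mu,\qquad F(f)=\int\frac{|\nabla f|^2}{f}d\mu .$$
Tensors carry the Hilbert--Schmidt norm $\|\cdot\|$. Constants denoted $C_d$ depend only on $d$.

\paragraph{Semigroup estimates:}
We use the following standard facts, see \cite[Chapters 3--5]{BGL} and \cite[Chapter 2]{Wa14}. There are linear maps $A_t(x,y):T_yM\to T_xM$, of operator norm at most $e^{-t}$, such that
\begin{equation}\label{eq:grad}
\nabla P_t\varphi(x)=\int A_t(x,y)\nabla\varphi(y)\,p_t(x,y)\,d\mu(y).
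\end{equation}
They are obtained by conditioning the damped parallel transport on the endpoint of the diffusion. In particular $|\nabla P_t\varphi|\leq e^{-t}P_t|\nabla\varphi|$. Next,
\begin{equation}\label{eq:poinc}
(e^{2t}-1)|\nabla P_t\varphi|^2\leq P_t\varphi^2-(P_t\varphi)^2\leq2tP_t|\nabla\varphi|^2.
\end{equation}
For $\varphi>0$ and $\alpha>1$ we have the reverse log-Sobolev inequality and Wang's Harnack inequalities,
\begin{gather}
t\frac{|\nabla P_t\varphi|^2}{P_t\varphi}\leq P_t(\varphi\log\varphi)-P_t\varphi\log P_t\varphi,\label{eq:rlsi}\\
(P_t\varphi(x))^\alpha\leq P_t\varphi^\alpha(y)\,e^{\frac{\alpha d_g(x,y)^2}{4(\alpha-1)t}},\qquad
P_t\log\varphi(x)\leq\log P_t\varphi(y)+\frac{d_g(x,y)^2}{4t}.\label{eq:harnack}
\end{gather}
Finally, $\Ent(f)\leq F(f)/2$, the spectral gap is at least $1$, the function $r$ has finite moments of all orders, and functions in the $L^2$ domain of $\Delta_\mu$ have Hessians in $L^2(\mu)$.

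\paragraph{Growth of the heat kernel:}
The next estimate is used only to justify computations.
\begin{lem}\label{lem:growth}
For $t$ in a compact subset of $(0,\infty)$, and a constant $C$ depending on this set and on $M$,
$$|\log p_t(x,y)|+|\nabla_x\log p_t(x,y)|^2\leq C(1+r(x)^2+r(y)^2).$$
\end{lem}
\begin{proof}
Integrate the first inequality of \eqref{eq:harnack} over $y\in B(o,1)$. By duality, $\|p_t(x,\cdot)\|_q\leq e^{C_q(1+r(x)^2)}$ for every $q<\infty$, and so Cauchy--Schwarz bounds $p_{2t}$ from above. The second inequality, with $\varphi=p_t(x,\cdot)$, gives $\log p_{2t}(x,y)\geq-d_g(x,y)^2/4t$. By \eqref{eq:rlsi} with $\varphi=p_t(\cdot,y)$ and Jensen's inequality,
$$t|\nabla_x\log p_{2t}(x,y)|^2\leq\log\int p_t(x,z)p_t(z,y)^2d\mu(z)-2\log p_{2t}(x,y),$$
and the previous bounds control the right-hand side.
\end{proof}
By local parabolic estimates, on a compact set of $(x,t)$ each $(x,t)$-derivative of $p_t(x,y)$ is bounded by $Cp_{t'}(o,y)$, for some $C$ and $t'$ independent of $y$. Together with Lemma \ref{lem:growth}, this permits the differentiations under the integral sign below. To integrate by parts, and to apply \eqref{eq:grad} and \eqref{eq:poinc} to functions of polynomial growth, we use compactly supported cutoffs $\chi_n\uparrow1$ with $|\nabla\chi_n|\leq1/n$.

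\paragraph{Nash entropy and the Fisher matrix:}
For $\xi\in T_xM$ define the score $\sigma_\xi(y)=\langle\xi,\nabla_x\log p_t(x,y)\rangle$. It has mean zero under $p_t(x,\cdot)\mu$, and
\begin{equation}\label{eq:score}
P_t(\sigma_\xi\varphi)(x)=\langle\xi,\nabla P_t\varphi(x)\rangle .
\end{equation}
Set
$$\cE_t(x)=\Ent(p_t(x,\cdot)),\quad G_t(\xi,\xi)=P_t(\sigma_\xi^2)(x),\quad J_t(x)=\int|\nabla_y\log p_t(x,y)|^2p_t(x,y)\,d\mu(y).$$
By Lemma \ref{lem:growth}, $\cE_t$ and $J_t$ are bounded in every $L^q(\mu)$, $q<\infty$, locally uniformly in $t$.

\begin{lem}\label{lem:nash}
For every $t>0$:
\begin{enumerate}
\item[(i)] $G_t\preceq\frac{g}{e^{2t}-1}\preceq \frac g{2t}$, and $P_t(e^{\sigma_\xi})(x)\leq e^{|\xi|^2/4t}$.
\item[(ii)] $\partial_t\cE_t=-J_t$, $\ \Delta_\mu\cE_t=\tr G_t-J_t$, and $|\nabla\cE_t|^2\leq e^{-2t}J_t$.
\item[(iii)] $\log p_{4t}(x,x)\leq\cE_t(x)$.
\end{enumerate}
\end{lem}
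\begin{proof}
By \eqref{eq:score}, the first bound in (i) is the dual form of the left inequality in \eqref{eq:poinc}. If $\varphi>0$ and $P_t\varphi(x)=1$, then \eqref{eq:rlsi} gives $P_t(\sigma_\xi\varphi)(x)-P_t(\varphi\log\varphi)(x)\leq|\xi|^2/4t$. The second bound follows from the Gibbs variational principle.

The first identity in (ii) is an integration by parts in $y$. The second follows from $(\Delta_{\mu,x}-\partial_t)(p\log p)=|\nabla_xp|^2/p$. Also $\nabla\cE_t(x)=\nabla P_t\varphi(x)$ for the fixed function $\varphi=\log p_t(x,\cdot)$, so \eqref{eq:grad} gives the inequality.

For (iii), let $h>0$ be the sum of a positive constant and a function in $C_c^\infty$, and put $\varphi_s=h^{2t/s}$. Then, by \eqref{eq:rlsi},
$$\frac d{ds}\Big(sP_{2t-s}\log P_s\varphi_s\Big)=P_{2t-s}\left(\log P_s\varphi_s+s|\nabla\log P_s\varphi_s|^2-\frac{P_s(\varphi_s\log\varphi_s)}{P_s\varphi_s}\right)\leq0.$$
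Comparing $s=2t$ with $s=t$, and using the variational principle again,
$$2\log P_{2t}h(x)\leq P_t\log P_th^2(x)\leq\cE_t(x)+\log\int h^2d\mu.$$
Hence $p_{4t}(x,x)=\|p_{2t}(x,\cdot)\|_2^2\leq e^{\cE_t(x)}$.
\end{proof}

\section{Obstructions to Lipschitz transport}
From now on, $\beta=\sqrt{d-1}$.

\subsection{On the hyperbolic example}
A ball of radius $R$ in $\HH^d$ has volume $\mathcal V(R)=c_d\int_0^R\sinh^{d-1}(s/\beta)ds$. Since $\sinh(s+h)\geq e^h\sinh s$ for $s,h\geq0$, we have $\mathcal V(R+h)\geq e^{\beta h}\mathcal V(R)$. Consider a maximal $2a$-separated subset of $B(o,R)$, where $R\geq2a$. The balls of radius $2a$ around its points cover $B(o,R)$. Therefore
\begin{equation}\label{eq:pack}
B(o,R)\text{ contains at least }e^{\beta(R-2a)}\text{ points at mutual distances at least }2a.
\end{equation}

\begin{proof}[Proof of \eqref{eq:hyp}]
Take $a=\beta$ and $R=2\beta+\beta^{-1}\log k$. Choose $x_1,\dots,x_k$ as in \eqref{eq:pack}, and let $\psi_i=(\beta-d_g(\cdot,x_i))_+$. For $s,\theta\in[0,1]$ we have $\sinh(\theta s)\geq\theta^2\sinh s$, and so $\mathcal V(\theta\beta)\geq\theta^{2d-1}\mathcal V(\beta)$. The choice $\theta=1-\frac1{2d}$ gives
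$$\int\psi_i^2\,d\Vol_g\geq\frac{\beta^2}{4ed^2}\mathcal V(\beta)=\frac{\beta^2}{4ed^2}\int|\nabla\psi_i|^2d\Vol_g.$$
Set $\varphi_i=e^{r^2/2}\psi_i$, so that $\nabla\varphi_i=e^{r^2/2}(\nabla\psi_i+\psi_i r\nabla r)$. As $r\leq R+\beta$ on the support of $\psi_i$, and $d\leq2\beta^2$,
$$\frac{\|\nabla\varphi_i\|_{L^2(\mu_\HH)}}{\|\varphi_i\|_{L^2(\mu_\HH)}}\leq\frac{2\sqrt e\,d}{\beta}+R+\beta\leq\frac{\log k}\beta+10\beta.$$
The sets $\{\varphi_i>0\}$ are disjoint, so the min-max principle applies.
\end{proof}

\subsection{The information carried by Lipschitz tilts}
Given functions $w_1,\dots,w_k:E\to(-\infty,0]$, let $f_i=e^{w_i}/\int e^{w_i}d\gamma$ and $\bar f=\frac1k\sum_i f_i$. Define
$$I(w_1,\dots,w_k)=\frac1k\sum_{i=1}^k\int f_i\log f_i\,d\gamma-\int\bar f\log\bar f\,d\gamma.$$
This is the mutual information between a uniform index $\iota$ and a sample from $f_\iota\gamma$.

\begin{lem}\label{lem:gauss}
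Let $\gamma$ be as in Theorem \ref{thm:transport}. The supremum of $I(w_1,\dots,w_k)$, over all $k$ and all $h$-Lipschitz $w_i\leq0$, is $o(h)$ as $h\to\infty$.
\end{lem}
\begin{proof}
We may assume that $\gamma$ is centered. It is then the law of a series $\sum_jZ_jb_j$, with $b_j\in E$ and $Z_j$ independent standard Gaussians, which converges almost surely and in $L^1$ \cite[Chapter 3]{Bog}. Put $\varepsilon_n=\EE\|\sum_{j>n}Z_jb_j\|$, so that $\varepsilon_n\to0$. It is enough to prove that for every $n$ and $h\geq2$,
\begin{equation}\label{eq:gaussinfo}
I\leq\pi\varepsilon_nh+C(n,\gamma)\log h.
\end{equation}
By dominated convergence we may truncate the series after $N>n$ terms, as long as the constant is independent of $N$. So we work on $(\RR^N,\gamma^N)$ with the seminorm $\|x\|=\|\sum_jx_jb_j\|$.

Let $Y_0\sim f_\iota\gamma^N$ and $Y_t=e^{-t}Y_0+s_tZ$, where $s_t=\sqrt{1-e^{-2t}}$ and $Z\sim\gamma^N$ is independent of $(\iota,Y_0)$. With $Q_t$ the Ornstein--Uhlenbeck semigroup, set
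$$U=\nabla\log Q_tf_\iota(Y_t)-\nabla\log Q_t\bar f(Y_t).$$
The second term is the conditional expectation of the first, given $Y_t$. Hence de Bruijn's identity, $\Ent(f)=\int_0^\infty F(Q_tf)dt$, gives $I=\int_0^\infty\EE|U|^2dt$. By the Lipschitz assumption, $|\langle U,x\rangle|\leq2he^{-t}\|x\|$ for all $x$.

Differentiating the Gaussian convolution shows that $s_tU=\EE[Z|Y_t]-\EE[Z|Y_t,\iota]$. Since $\EE[U|Y_t]=0$, we obtain $\EE U_j^2=-\EE[U_jZ_j]/s_t$. Therefore
$$\EE U_j^2\leq\min\left(s_t^{-2},4h^2e^{-2t}\|b_j\|^2\right),\qquad
\sum_{j>n}\EE U_j^2\leq\frac{2he^{-t}}{s_t}\EE\Big\|\sum_{n<j\leq N}Z_jb_j\Big\|\leq\frac{2he^{-t}}{s_t}\varepsilon_n.$$
Splitting at $t=h^{-2}$ and $t=\log h$, the first bound integrates to at most $C(1+\|b_j\|^2)\log h$. We use it for $j\leq n$. The second bound integrates to $\pi\varepsilon_nh$, and \eqref{eq:gaussinfo} follows.
\end{proof}

\subsection{Finishing the proof}
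\begin{proof}[Proof of Theorem \ref{thm:transport}]
Suppose that $T$ exists, with $L\geq1$ and $b\geq0$. Let $a=6b+2$. For large $R$ choose $x_1,\dots,x_k$ as in \eqref{eq:pack}, and define
$$w_i(z)=\sup_{y\in E}\big(-3R\,d_g(T(y),x_i)-3RL\|z-y\|\big).$$
These functions are non-positive and $3RL$-Lipschitz. By \eqref{eq:coarse},
$$0\leq w_i(z)+3R\,d_g(T(z),x_i)\leq3Rb.$$
If $s=d_g(x,x_i)$, then $-2Rs\leq r(x)^2-r(x_i)^2\leq2Rs+s^2$. Let $E_i=T^{-1}(B(x_i,a))$, where the balls are open, so that these sets are disjoint. Since $T_\#\gamma=\mu_\HH$,
$$\int_{E\setminus E_i}f_i\,d\gamma\leq\frac{e^{3Rb}\int_{\{s\geq a\}}e^{-Rs}\,d\Vol_g}{\int_{\{s\leq1/R\}}e^{-5Rs-s^2}d\Vol_g}\leq C_dR^de^{3Rb-Ra/2}=C_dR^de^{-R}.$$
So for large $R$, a sample from $f_\iota\gamma$ identifies $\iota$ with probability at least $\frac12$. Fano's inequality gives
$$I(w_1,\dots,w_k)\geq\tfrac12\log k-\log2\geq\tfrac\beta2(R-2a)-\log2.$$
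By Lemma \ref{lem:gauss} the left-hand side is $o(R)$, a contradiction.
\end{proof}

\section{Bounding the heat trace}
\begin{lem}\label{lem:expnash}
For every $t>0$, $\ \displaystyle\log\int e^{\cE_t}d\mu\leq\frac d{2(e^{2t}-1)}$.
\end{lem}
\begin{proof}
Let $\phi(s)=(1+s/n)^n$, which satisfies $0\leq\phi''\leq\phi'\leq\phi$ for $s\geq0$. Set $\Phi(t)=\int\phi(\cE_t)d\mu$, which is finite. By Lemma \ref{lem:nash} and integration by parts,
$$-\Phi'=\int\phi'(\cE_t)J_t\,d\mu=\int\left(\phi'(\cE_t)\tr G_t+\phi''(\cE_t)|\nabla\cE_t|^2\right)d\mu\leq\frac{d}{e^{2t}-1}\Phi-e^{-2t}\Phi'.$$
Thus $-(\log\Phi)'\leq d\,e^{2t}/(e^{2t}-1)^2$. As $t\to\infty$ the function $\cE_t$ decreases to $0$, because $\cE_t(x)\leq\log\|p_t(x,\cdot)\|_2^2$ and there is a spectral gap. Hence $\Phi(t)\to1$. Integrate from $t$ to $\infty$, and then let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
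The trace of $P_t$ is $\int p_t(x,x)d\mu$. So Lemmas \ref{lem:nash}(iii) and \ref{lem:expnash} show that the spectrum is discrete and that \eqref{eq:trace} holds. Write $\ell=\log k$ and take $t=2\log(1+d/\ell)$. Then $ke^{-t\lambda_k}\leq\sqrt k$, that is, $\lambda_k\geq\omega/4$. Also $\lambda_k\geq\lambda_2\geq1$.

Suppose that $\ell\leq d/2$, so that $\omega\leq\ell$, and let $j=\lceil\omega\rceil$. The number of Gaussian eigenvalues not exceeding $j$ is
$$\binom{d+j}{j}\geq\Big(1+\frac dj\Big)^j\geq\Big(1+\frac d\omega\Big)^\omega\geq\Big(1+\frac d\ell\Big)^\omega=k.$$
Hence $\lambda_k^*(d)\leq\lambda_k(\RR^d,\gamma^d)\leq1+\omega\leq5\lambda_k(M)$. If instead $\ell\geq d/2$, then \eqref{eq:hyp} gives $\lambda_k^*(d)\leq C\ell^2/d\leq C\omega$.
\end{proof}

\section{The sharp bound on the counting function}
For a bounded density $f$, we measure its entropy at time scale $\tau$ by
$$H_\tau(f)=\int f\cE_\tau\,d\mu-\Ent(P_\tau f).$$
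This is the mutual information between $X_0$ and $X_\tau$, where $X$ is the diffusion generated by $\Delta_\mu$ and $X_0\sim f\mu$. Convexity of $\Ent$ shows that $H_\tau$ is concave in $f$, and that $P_s\cE_\tau\geq\cE_{s+\tau}$. Hence
\begin{equation}\label{eq:dp}
H_\tau(P_sf)\geq H_{s+\tau}(f)\geq\int f(\cE_{s+\tau}-\log f)\,d\mu.
\end{equation}

Call $f$ \emph{$\Lambda$-regular} if $|\nabla\log f|\leq\Lambda$ and $f=P_s\tilde f$ for some $s>0$ and some density $\tilde f$ with bounded logarithm. By \eqref{eq:grad}, this property passes to $P_tf$ and to time averages of $P_tf$.

In this section $\lambda$ is sufficiently large, in terms of $d$ only. We put $m=\lambda^{2/5}$, and average over scales using the probability measure
$$d\nu(\tau)=\frac{d\tau}{m\tau},\qquad \tau\in[e^{-2m},e^{-m}].$$
Theorem \ref{thm:sharp} rests on the following estimate, whose proof occupies Section \ref{sec:loss}.

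\begin{prop}\label{prop:main}
Let $f$ be $\lambda^2$-regular, with $F(f)\leq5\lambda$.
\begin{enumerate}
\item[(a)] If $\tau\leq e^{-m}$ and $0\leq s\leq\lambda^{-1/5}$, then $H_\tau(P_sf)\geq H_\tau(f)-C_d\lambda^{2/5}$.
\item[(b)] If $\|\Delta_\mu f\|_{L^1(\mu)}\leq2\lambda^{1/5}$, then
$\displaystyle\int H_\tau(f)\,d\nu(\tau)\leq\frac\beta2\sqrt{F(f)}+C_d\lambda^{2/5}\log\lambda.$
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $N=N_M(\lambda)$. Taking $t=\lambda^{-1/2}$ in \eqref{eq:trace} gives $\log N\leq C_d\sqrt\lambda$, so it suffices to consider large $\lambda$. Let $\varphi_1,\dots,\varphi_N$ be the corresponding orthonormal eigenfunctions and put $f_0=\frac1N\sum_k\varphi_k^2$. By Cauchy--Schwarz $F(f_0)\leq4\lambda$, and so $\Ent(f_0)\leq2\lambda$. For $t\leq2/\lambda$, Lemma \ref{lem:nash}(iii) gives
\begin{equation}\label{eq:density}
\cE_t(x)\geq\log p_{4t}(x,x)\geq\log(Nf_0(x))-8.
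\end{equation}

We regularize $f_0$ in three steps. First let
$$f_1=\frac1c\max\left(\lambda^{-1},\min(f_0,e^{\lambda^2})\right),$$
where $c$ is the normalizing constant. The entropy bound and Markov's inequality give $c\geq1-3/\lambda$. Thus $F(f_1)\leq4\lambda/c\leq4\lambda+C$. On $\{f_0\geq1/\lambda\}$, \eqref{eq:density} yields $\cE_t-\log f_1\geq\log N-9$. The complement has mass at most $2/\lambda$ under $f_1\mu$, and there $\cE_t-\log f_1\geq0$. Therefore
$$\int f_1(\cE_t-\log f_1)\,d\mu\geq\log N-C_d\qquad\text{for }t\leq2/\lambda.$$

Next let $f_2=P_{1/\lambda}f_1$. By \eqref{eq:rlsi}, $|\nabla\log f_2|^2\leq\lambda\log(\sup f_1/\inf f_1)\leq\lambda^4$, so $f_2$ is $\lambda^2$-regular. By \eqref{eq:grad}, $F(f_2)\leq F(f_1)$. By \eqref{eq:dp}, $H_\tau(f_2)\geq\log N-C_d$ for $\tau\leq e^{-m}$.

Finally, with $\eta=\lambda^{-1/5}$, let $f=\frac1\eta\int_0^\eta P_sf_2\,ds$. This density is $\lambda^2$-regular, and $F(f)\leq4\lambda+C$ by convexity of $F$. Moreover $\Delta_\mu f=(P_\eta f_2-f_2)/\eta$ has $L^1$ norm at most $2\lambda^{1/5}$. Concavity of $H_\tau$ and the two parts of Proposition \ref{prop:main} now give
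$$\log N-C_d\lambda^{2/5}\leq\int H_\tau(f)\,d\nu(\tau)\leq\frac\beta2\sqrt{4\lambda+C}+C_d\lambda^{2/5}\log\lambda,$$
which proves \eqref{eq:sharp}. By Theorem \ref{thm:all}, $\lambda_k(M)\to\infty$ uniformly over $\cM_d$. So \eqref{eq:sharp} at $\lambda=\lambda_k(M)$, together with \eqref{eq:hyp}, gives the asymptotic formula.
\end{proof}

\subsection{Controlling the loss of entropy}\label{sec:loss}
Let $f$ be $\Lambda$-regular, and write
$$\rho_s=P_sf,\qquad w_s=\log\rho_s,\qquad v_s=\nabla w_s,\qquad u_s=\nabla^2w_s,\qquad F_s=F(\rho_s).$$
Then $|v_s|\leq\Lambda$, and $u_s$ is bounded in $L^2(\mu)$ on bounded time intervals. Inside an expectation, $v_s$ and $u_s$ are evaluated at $X_s$, whose law is $\rho_s\mu$.

\paragraph{Dissipation:} For $a>0$ set $W=\sqrt{a^2+|v|^2}$ and $B=(\mathrm I-v\otimes v/W^2)^{1/2}$.
\begin{lem}\label{lem:diss}
We have $F_s\leq e^{-2s}F_0$, and
$$\int_0^\infty\EE\|u_s\|^2ds\leq\frac{F_0}2,\qquad\int_0^\infty\EE\left[\frac{\|u_sB_s\|^2}{W_s}+W_s-a\right]ds\leq\sqrt{F_0}.$$
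\end{lem}
\begin{proof}
Since $\partial_sw=\Delta_\mu w+|v|^2$, Bochner's formula gives, for smooth $\phi$,
$$(\partial_s-\Delta_\mu)\big(\rho\,\phi(|v|^2)\big)=-\rho\left(2\phi'\cdot\big(\|u\|^2+\mathrm{Ric}_{g,\mu}(v,v)\big)+4\phi''\cdot|uv|^2\right).$$
We integrate this against $\chi_n$. The gradient of $\rho\,\phi(|v|^2)$ is integrable, so the Laplacian term vanishes in the limit. The choice $\phi(z)=z$ gives the first two claims. For $\phi(z)=\sqrt{a^2+z}-a$, the right-hand side is at most $-\rho(\|uB\|^2+|v|^2)/W$, because $\|uB\|^2=\|u\|^2-|uv|^2/W^2$. It remains to note that $|v|^2/W\geq W-a$ and $\EE[W_0-a]\leq\EE|v_0|\leq\sqrt{F_0}$.
\end{proof}

\paragraph{The mixed Hessian:} Fix $\tau$ with $\tau\Lambda^2\leq\frac12$. Define $\ell(x,y)=\log p_\tau(x,y)-w_\tau(y)$, and the linear map
$$K=2\tau\nabla_x\nabla_y\ell:T_xM\to T_yM,\qquad K\xi=2\tau\nabla_y\sigma_\xi.$$
Inside an expectation these are evaluated at $(x,y)=(X_0,X_\tau)$.

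\begin{lem}\label{lem:moments}
$\EE\|K\|^4\leq C_d$ and $\EE|\nabla_y\ell|^2\leq C_d/\tau$.
\end{lem}
\begin{proof}
Let $\zeta=\nabla_x\log p_{\tau/2}(X_0,X_{\tau/2})$ and $\zeta'=\nabla_y\log p_{\tau/2}(X_{\tau/2},X_\tau)$. Differentiating the Chapman--Kolmogorov equation shows that, conditionally on $(X_0,X_\tau)$, the mean of $\zeta'$ is $\nabla_y\log p_\tau$ and the covariance of $\zeta$ and $\zeta'$ is $K/2\tau$. Since $|v_\tau|^2\leq1/\tau$, it suffices to bound $\EE|\zeta|^8$ and $\EE|\zeta'|^8$ by $C_d\tau^{-4}$.

For $\zeta$ this follows from the sub-Gaussian bound of Lemma \ref{lem:nash}(i). Given $X_\tau=y$, the law of $X_{\tau/2}$ has density $\rho_{\tau/2}/\rho_\tau(y)$ with respect to $p_{\tau/2}(y,\cdot)\mu$. By \eqref{eq:poinc}, $(1-\tau\Lambda^2)P_{\tau/2}\rho_{\tau/2}^2\leq\rho_\tau^2$, so this density has second moment at most $2$. Cauchy--Schwarz and Lemma \ref{lem:nash}(i) then give the bound for $\zeta'$.
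\end{proof}

For $0<t<\tau$ we move $K$ to the point $X_t$. Put
$$A^-=A_t(X_t,X_0),\qquad A^+=A_{\tau-t}(X_t,X_\tau),\qquad\Theta=A^+K(A^-)^*.$$
Thus $\Theta$ acts on $T_{X_t}M$, and $\|\Theta\|\leq\|K\|$. Given $X_t=z$, the points $X_0$ and $X_\tau$ are independent, with densities $fp_t(z,\cdot)/\rho_t(z)$ and $p_{\tau-t}(z,\cdot)$. So \eqref{eq:grad} gives
\begin{equation}\label{eq:cond}
\EE[A^-v_0|X_t]=v_t,\qquad\EE[A^+\nabla\psi(X_\tau)|X_t]=\nabla P_{\tau-t}\psi(X_t).
\end{equation}

\paragraph{A commutator identity:} The rate at which $H_\tau$ decreases can be written in terms of $u$ and $\Theta$.
\begin{lem}\label{lem:comm}
There are random tensors $R_t$, with $\EE\|R_t\|^2\leq C_d\tau\Lambda^2$, such that
$$-\frac d{ds}\Big|_{s=0}H_\tau(\rho_s)=\frac1\tau\int_0^\tau\EE\langle u_t,\Theta+R_t\rangle\,dt.$$
\end{lem}
\begin{proof}
By Lemma \ref{lem:nash}(ii), and since $\EE[\nabla_y\log p_\tau|X_\tau]=v_\tau$,
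\begin{equation}\label{eq:deriv}
-\frac d{ds}\Big|_{s=0}H_\tau(\rho_s)=\int f(J_\tau-\tr G_\tau)\,d\mu-F_\tau=\EE|\nabla_y\ell|^2-\EE|\nabla_x\ell|^2.
\end{equation}
We claim that for $h\in C_c^\infty(M\times M)$,
\begin{multline}\label{eq:comm}
\EE\big[\langle\nabla_yh,\nabla_y\ell\rangle-\langle\nabla_xh,\nabla_x\ell\rangle\big]\\
=2\int_0^\tau\EE\big\langle u_t,\;A^+(\nabla_x\nabla_yh)(A^-)^*+A^+\nabla_yh\otimes(A^-v_0-v_t)\big\rangle dt.
\end{multline}
By linearity and $C^2$ approximation, we may assume that $h=\varphi(x)\psi(y)$ with $\varphi,\psi\in C_c^\infty(M)$. Set
$$\varphi_t=\frac{P_t(f\varphi)}{\rho_t},\qquad\psi_t=P_{\tau-t}\psi,\qquad\Psi(t)=\int\langle\nabla\varphi_t,\nabla\psi_t\rangle\rho_t\,d\mu.$$
Differentiating the kernels gives $\Psi(0)=\EE\langle\nabla_xh,\nabla_x\ell\rangle$ and $\Psi(\tau)=\EE\langle\nabla_yh,\nabla_y\ell\rangle$.

The operator $\mathcal L=\Delta_\mu+\langle v_t,\nabla\,\cdot\,\rangle$ is symmetric with respect to $\rho_t\mu$, and
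$$\partial_t\varphi_t=\mathcal L\varphi_t+\langle v_t,\nabla\varphi_t\rangle,\qquad\partial_t\psi_t=-\mathcal L\psi_t+\langle v_t,\nabla\psi_t\rangle.$$
The functions $\rho_t,\varphi_t,\psi_t$ are bounded and have bounded gradients. Their Hessians are in $L^2$, and their time derivatives are in $W^{1,2}$. We may therefore differentiate $\Psi$ and integrate by parts. The two terms containing $\mathcal L$ cancel. Dropping the subscript $t$, what remains is
\begin{align*}
\Psi'&=\int\Big(-\langle v,\nabla\langle\nabla\varphi,\nabla\psi\rangle\rangle+\langle\nabla\langle v,\nabla\varphi\rangle,\nabla\psi\rangle+\langle\nabla\varphi,\nabla\langle v,\nabla\psi\rangle\rangle\Big)\rho\,d\mu\\
&=2\int u(\nabla\varphi,\nabla\psi)\rho\,d\mu.
\end{align*}
Applying \eqref{eq:grad} to $f\varphi$ gives
$$\nabla\varphi_t(X_t)=\EE\big[A^-\nabla\varphi(X_0)+\varphi(X_0)(A^-v_0-v_t)\,\big|\,X_t\big].$$
Together with \eqref{eq:cond} and conditional independence, this proves \eqref{eq:comm}.

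Now take $h=\chi_n(x)\chi_n(y)\ell(x,y)$ and let $n\to\infty$. The limit is justified because $\ell$, $\nabla\ell$ and $K$ are square integrable, by Lemmas \ref{lem:growth} and \ref{lem:moments}. In view of \eqref{eq:deriv}, we obtain the claim with $R_t=2\tau A^+\nabla_y\ell\otimes(A^-v_0-v_t)$. Lemma \ref{lem:moments} gives the bound on $R_t$.
\end{proof}

\paragraph{Averaging over scales:} To obtain the exact constant, we compare $K$ with the Fisher matrix. Define
$$D_\tau(x)=\EE\big[\|K\|^2\,\big|\,X_0=x\big]-2\tau\tr G_\tau(x),$$
which does not depend on $f$, and let $\delta=F_0-F_\tau$.

\begin{lem}\label{lem:scales}
For every $x$ we have $D_\tau(x)\geq0$ and $\int_0^\infty D_\tau(x)\frac{d\tau}\tau\leq d$. Moreover, for $0<t<\tau$,
$$\EE(|v_t|-|v_0|)^2\leq\delta,\qquad\EE|\Theta v_t-v_t|^2\leq6\,\EE\big[|v_0|^2D_\tau(X_0)\big]+C_d\Lambda\sqrt\delta.$$
\end{lem}
\begin{proof}
Fix $x$, and let $\Var$ denote the variance under $p_\tau(x,\cdot)\mu$. By \eqref{eq:poinc}, the quadratic form
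$$\cB(\varphi)=P_\tau|\nabla\varphi|^2(x)-\frac1{2\tau}\Var(\varphi)$$
is non-negative. Since $D_\tau(x)$ is the trace of the form $\xi\mapsto\cB(2\tau\sigma_\xi)$, we get $D_\tau\geq0$ and $\cB(2\tau\sigma_\xi)\leq|\xi|^2D_\tau(x)$.

Both $p=p_\tau(x,\cdot)$ and $p\sigma_\xi$ solve the heat equation, and so
$$(\partial_\tau-\Delta_\mu)(p\sigma_\xi^2)=-2p|\nabla\sigma_\xi|^2.$$
Integrate this against $\chi_n^2$. The cutoff term containing $\nabla\sigma_\xi$ is absorbed by Cauchy--Schwarz, and the others are controlled by Lemma \ref{lem:growth}. Thus $G_\tau(\xi,\xi)$ is locally absolutely continuous in $\tau$, with derivative $-2P_\tau|\nabla\sigma_\xi|^2(x)$. It follows that $D_\tau=-\tau\partial_\tau(2\tau\tr G_\tau)$ for almost every $\tau$. Since $0\leq2\tau\tr G_\tau\leq d$, the integral bound follows.

For the remaining claims, note that by \eqref{eq:cond} and the symmetry of the semigroup,
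\begin{equation}\label{eq:corr}
\EE\langle v_t,A^-v_0\rangle=F_t,\qquad\EE\langle v_t,A^+v_\tau\rangle=\int\langle\nabla\rho_t,\nabla P_{\tau-t}w_\tau\rangle d\mu=F_\tau.
\end{equation}
The last equality also holds at $t=0$. As $A^\pm$ are contractions, expanding the squares gives
\begin{equation}\label{eq:close}
\EE(|v_t|-|v_0|)^2\leq\delta,\qquad\EE|(A^-)^*v_t-v_0|^2\leq\delta,\qquad\EE|A^+v_\tau-v_t|^2\leq\delta.
\end{equation}
Next, take $\xi=v_0(x)$ and $\varphi=2\tau\sigma_\xi-w_\tau$, so that $\nabla\varphi=K\xi-v_\tau$. Set
$$q(x)=|\xi|^2-2\langle\xi,\nabla P_\tau w_\tau(x)\rangle+P_\tau|v_\tau|^2(x).$$
By \eqref{eq:corr}, $\EE q(X_0)=\delta$. By Lemma \ref{lem:nash}(i), \eqref{eq:score} and \eqref{eq:poinc},
$$\frac{\Var(\varphi)}{2\tau}\leq q(x),\qquad\cB(w_\tau)\leq P_\tau|v_\tau|^2(x)-|\nabla P_\tau w_\tau(x)|^2\leq q(x).$$
Since $\cB(\varphi)\leq2\cB(2\tau\sigma_\xi)+2\cB(w_\tau)$, we obtain $P_\tau|\nabla\varphi|^2(x)\leq2|\xi|^2D_\tau(x)+3q(x)$. Averaging over $x$,
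\begin{equation}\label{eq:Kv}
\EE|Kv_0-v_\tau|^2\leq2\,\EE\big[|v_0|^2D_\tau(X_0)\big]+3\delta.
\end{equation}
Finally, decompose
$$\Theta v_t-v_t=A^+K\big((A^-)^*v_t-v_0\big)+A^+(Kv_0-v_\tau)+(A^+v_\tau-v_t).$$
We have $|(A^-)^*v_t-v_0|\leq2\Lambda$. So by Cauchy--Schwarz, Lemma \ref{lem:moments} and \eqref{eq:close}, the first term has second moment at most $C_d\Lambda\sqrt\delta$. The other two terms are bounded by \eqref{eq:Kv} and \eqref{eq:close}, and $\delta\leq\Lambda\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Here $\Lambda=\lambda^2$ and $\tau\leq e^{-m}$. In particular $\tau\Lambda^2\leq\frac12$, and any fixed positive power of $\tau$ times any fixed power of $\lambda$ is $O(1)$. Implicit constants depend only on $d$. We apply the preceding lemmas to each of the densities $\rho_s$, so that the times $0,t,\tau$ become $s,s+t,s+\tau$.

By Lemmas \ref{lem:comm} and \ref{lem:moments},
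$$-\frac d{ds}H_\tau(\rho_s)\leq\frac{C_d}\tau\int_0^\tau\big(\EE\|u_{s+t}\|^2\big)^{1/2}dt.$$
Cauchy--Schwarz and Lemma \ref{lem:diss} now give $H_\tau(f)-H_\tau(\rho_s)\leq C_d\sqrt{s\lambda}$, which proves (a).

For (b), set $S=\log\lambda$ and $a=\lambda^{2/5}$. We integrate with respect to the following measure of total mass $S$:
$$\av{Y}=\int d\nu(\tau)\int_0^Sds\,\frac1\tau\int_0^\tau dt\;\EE Y.$$
Inside the brackets, $u,v,W,B$ without a subscript are taken at time $s+t$. Lemma \ref{lem:diss} gives
\begin{equation}\label{eq:avdiss}
\av{\|u\|^2}=O(\lambda),\qquad\av{\frac{\|uB\|^2}W+W}\leq\sqrt{F_0}+aS.
\end{equation}
By Lemma \ref{lem:comm}, therefore,
\begin{equation}\label{eq:total}
\int\big(H_\tau(f)-H_\tau(\rho_S)\big)d\nu(\tau)=\av{\langle u,\Theta\rangle}+O(1).
\end{equation}

\paragraph{The error terms:}
We have $\int_0^S(F_s-F_{s+\tau})ds\leq\tau F_0$, so all terms involving $\delta$ in Lemma \ref{lem:scales} contribute $O(1)$. Since $\int D_\tau d\nu\leq d/m$ pointwise,
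\begin{equation}\label{eq:avtheta}
\av{|\Theta v-v|^2}\leq\frac{6d}m\int_0^SF_s\,ds+O(1)=O(\lambda^{3/5}).
\end{equation}
Also $|W_{s+t}-W_s|\leq\big||v_{s+t}|-|v_s|\big|$. By Lemmas \ref{lem:moments} and \ref{lem:scales}, we may exchange $W$ and $W_s$ in $\av{W\|K\|^2}$ and in $\av W$ at a cost of $O(1)$. Conditioning on $X_s$, and using $2\tau\tr G_\tau\leq d$ and \eqref{eq:avdiss}, we get
\begin{equation}\label{eq:avK}
\av{W\|K\|^2}\leq\Big(d+\frac dm\Big)\av{W_s}+O(1)\leq d\av W+O(\lambda^{1/10}).
\end{equation}

\paragraph{The direction of the flow:}
At each time $\nabla\log W=uv/W^2$ and $\nabla\rho=\rho v$. As $P_t$ is a contraction on $L^1$,
$$\int\frac{u(v,v)}{W^2}\rho\,d\mu=-\int\Delta_\mu\rho\,\log\frac Wa\,d\mu\leq\|\Delta_\mu f\|_1\log\Big(1+\frac\Lambda a\Big).$$
Hence
\begin{equation}\label{eq:radial}
\av{\frac{u(v,v)}{W^2}}=O(\lambda^{1/5}\log^2\lambda).
\end{equation}

\paragraph{The other $d-1$ directions:}
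Using $\mathrm I=v\otimes v/W^2+B^2$ and the AM--GM inequality,
\begin{align*}
\langle u,\Theta\rangle&=\frac{\langle uv,\Theta v\rangle}{W^2}+\langle uB,\Theta B\rangle\\
&\leq\frac{u(v,v)}{W^2}+\frac{\|u\|\,|\Theta v-v|}a+\frac\beta2\frac{\|uB\|^2}W+\frac1{2\beta}W\|\Theta B\|^2.
\end{align*}
Since $|\Theta v|^2\geq|v|^2-2|v||\Theta v-v|$ and $|v|^2/W\geq W-a$,
$$W\|\Theta B\|^2=W\|\Theta\|^2-\frac{|\Theta v|^2}W\leq W(\|K\|^2-1)+a+2|\Theta v-v|.$$
By \eqref{eq:avtheta} and \eqref{eq:avK}, it follows that $\av{W\|\Theta B\|^2}\leq\beta^2\av W+O(\lambda^{2/5}\log\lambda)$. By \eqref{eq:avdiss} and \eqref{eq:avtheta}, $\av{\|u\|\,|\Theta v-v|}/a=O(\lambda^{1/2+3/10-2/5})=O(\lambda^{2/5})$. Adding \eqref{eq:radial}, and using \eqref{eq:avdiss} once more,
\begin{equation}\label{eq:mainterm}
\av{\langle u,\Theta\rangle}\leq\frac\beta2\av{\frac{\|uB\|^2}W+W}+O(\lambda^{2/5}\log\lambda)\leq\frac\beta2\sqrt{F_0}+O(\lambda^{2/5}\log\lambda).
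\end{equation}

\paragraph{The final time:}
Lemma \ref{lem:diss} gives $F_S\leq5/\lambda\leq1$. For every $t>0$, by Lemma \ref{lem:nash},
$$\int\rho_SJ_t\,d\mu=\int\big(\rho_S\tr G_t+\langle\nabla\rho_S,\nabla\cE_t\rangle\big)d\mu\leq\frac d{2t}+\frac{F_S}2+\frac12\int\rho_SJ_t\,d\mu,$$
and so $\int\rho_SJ_t\,d\mu\leq d/t+1$. By the variational principle and Lemma \ref{lem:expnash}, $\int\rho_S\cE_1d\mu\leq\Ent(\rho_S)+d\leq1+d$. Integrating $\partial_t\cE_t=-J_t$ over $[\tau,1]$, we find that on the support of $\nu$,
$$H_\tau(\rho_S)\leq\int\rho_S\cE_\tau\,d\mu\leq d\log\frac1\tau+d+2=O(\lambda^{2/5}).$$
Together with \eqref{eq:total} and \eqref{eq:mainterm}, this proves (b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AT} L.~Ambrosio and D.~Trevisan. Well-posedness of Lagrangian flows and continuity equations in metric measure spaces. \emph{Anal. PDE}, 7:1179--1234, 2014.
\bibitem{Ary} S.~Aryan. Spectral obstructions to contracting transport maps on curved spaces. arXiv:2605.24705, 2026.
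\bibitem{AHZ} S.~Aryan, B.-X.~Han, and Z.-N.~Zhu. Contracting transport maps on Riemannian manifolds. arXiv:2607.27711, 2026.
\bibitem{BBG} D.~Bakry, F.~Bolley, and I.~Gentil. Dimension dependent hypercontractivity for Gaussian kernels. \emph{Probab. Theory Related Fields}, 154:845--874, 2012.
\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{Bam} R.~H.~Bamler. Entropy and heat kernel bounds on a Ricci flow background. arXiv:2008.07093, 2020.
\bibitem{Bog} V.~I.~Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.
\bibitem{Caf} L.~A.~Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.}, 214:547--563, 2000.
\bibitem{CK} B.~Chow and R.~Koirala. The Fisher metric of the Ricci flow heat kernel. arXiv:2608.14478, 2026.
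\bibitem{DM} W.~Dudarov and D.~Mikulincer. Geometric obstructions to Lipschitz transport between weighted Hessian $\mathrm{CD}(\kappa,\infty)$ manifolds. arXiv:2606.11085, 2026.
\bibitem{Eld} R.~Eldan. Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. \emph{Geom. Funct. Anal.}, 28:1548--1596, 2018.
\bibitem{Ge} J.~Ge. Heat kernel geometry and Gromov's volume growth conjecture. arXiv:2608.13553, 2026.
\bibitem{HN} H.-J.~Hein and A.~Naber. New logarithmic Sobolev inequalities and an $\varepsilon$-regularity theorem for the Ricci flow. \emph{Comm. Pure Appl. Math.}, 67:1543--1561, 2014.
\bibitem{LWX} S.~Lin, H.~Wang, and G.~Xu. Eigenvalues on spheres. arXiv:2607.11544, 2026.
\bibitem{Mil} E.~Milman. Spectral estimates, contractions and hypercontractivity. \emph{J. Spectr. Theory}, 8:669--714, 2018.
\bibitem{Rue} D.~Ruelle. An inequality for the entropy of differentiable maps. \emph{Bol. Soc. Brasil. Mat.}, 9:83--87, 1978.
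\bibitem{Wa00} F.-Y.~Wang. Functional inequalities, semigroup properties and spectrum estimates. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.}, 3:263--295, 2000.
\bibitem{Wa14} F.-Y.~Wang. \emph{Analysis for Diffusion Processes on Riemannian Manifolds}. World Scientific, 2014.
\bibitem{WW} G.~Wei and W.~Wylie. Comparison geometry for the Bakry--Emery Ricci tensor. \emph{J. Differential Geom.}, 83:377--405, 2009.
\end{thebibliography}
\end{document}
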